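# Density of $C_c^\infty$ in $W^{k,p}$: sharp curvature conditions and positively curved counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when compactly supported smooth functions are dense in the Sobolev space $W^{k,p}$ of a complete Riemannian manifold. In the first part we prove density under an integral condition on the growth of the curvature, for every $p$ when $k\ge3$. We also prove density in $W^{2,p}$, for every $p$, on nonnegatively curved surfaces. In the second part we construct, for each $n\ge3$, a complete metric of positive sectional curvature on $\mathbb R^n$ for which density fails when $k=2$, $p>2$ and when $k\ge3$, $p\ge1$. This range is optimal. We also show that the integral condition cannot be weakened. These results answer two questions of Honda, Mari, Rimoldi and Veronelli.

## 1. Introduction

In Euclidean space every Sobolev function is a limit of test functions. On a non-compact manifold this property depends on the geometry at infinity.

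Let $(M,g)$ be a complete Riemannian $n$-manifold. For $k\ge0$ and $p\in[1,\infty)$, let $W^{k,p}(M)$ be the space of functions whose distributional covariant derivatives up to order $k$ lie in $L^p$, with norm $\sum_{j\le k}\|\nabla^ju\|_{L^p}$. Its smooth elements are dense [GGP]. We write $W_0^{k,p}(M)$ for the closure of $C_c^\infty(M)$.

**Problem 1.1.** Which curvature conditions force
$$W_0^{k,p}(M)=W^{k,p}(M)\,?\tag{1.1}$$

**Notation.** Manifolds are connected and have no boundary. The distance from a fixed origin $o$ is $r$, and $\kappa:[0,\infty)\to[1,\infty)$ is an arbitrary nondecreasing function. The symbols $\lesssim$, $\gtrsim$ denote inequalities up to a positive constant, and $\operatorname{av}_E$ is the mean value over $E$. We set
$$\mathcal E=\{(2,p):p>2\}\cup\{(k,p):k\ge3,\ p\ge1\}.$$

Completeness implies (1.1) when $k\le1$ [Au]. Positive results for $k\ge2$ can be found in [Au, Ban, GP, IRV]. The first counterexample, for $p\ge2$, is due to Veronelli [V]. Our starting point is the following result of Honda, Mari, Rimoldi and Veronelli, where $\lambda(t)=t\,\ln t\,\ln\ln t\cdots$ (finitely many factors) for large $t$.

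**Theorem 1.2** ([HMRV]).

1. *Let $p\in[1,2]$. Then (1.1) holds if $k=2$ and $\mathrm{Ric}\gtrsim-\lambda(r)^2$. It also holds if $k\ge3$ and $|\nabla^j\mathrm{Riem}|\lesssim\lambda(r)^{(2+j)/(k-1)}$ for $0\le j\le k-3$.*
2. *For every $n\ge2$ and $p>2$ there is a complete $n$-manifold with $\mathrm{Sec}\ge-1$ on which (1.1) fails for all $k\ge2$.*

Later work has mostly concerned the Calderón–Zygmund inequality $\|\nabla^2u\|_{L^p}\lesssim\|u\|_{L^p}+\|\Delta u\|_{L^p}$, which implies (1.1) for $k=2$. It holds for $1<p<\infty$ if the curvature is bounded [HW], or if the Ricci curvature is bounded below and the injectivity radius is positive [MMPV]. It can fail in positive curvature [MV, MMPV], but its failure does not imply that of (1.1).

The authors of [HMRV] ask whether the rates in Theorem 1.2(1) are sharp. They also ask whether (1.1) can fail for $k=2$ when $\mathrm{Sec}\ge0$, or at least when $\mathrm{Ric}\ge0$. We answer both questions, beginning with the rates.

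**Theorem 1.3.** *Let $M$ be complete, let $k\ge2$, and suppose $\int^\infty\kappa^{1-k}\,dt=\infty$.*

1. *If $k=2$ and $\mathrm{Ric}\gtrsim-\kappa(r)^2$, then (1.1) holds for all $p\in[1,2]$.*
2. *If $k\ge3$ and $|\nabla^j\mathrm{Riem}|\lesssim\kappa(r)^{2+j}$ for $0\le j\le k-3$, then (1.1) holds for all $p\in[1,\infty)$.*

The integral condition appears in [IRV], with additional regularity assumptions on $\kappa$. There the case $p>2$ requires $k-2$ derivatives of the Ricci tensor. The main new point in Theorem 1.3 is thus the range $p>2$ in (2). The condition is also necessary.

**Theorem 1.4.** *Let $n,k\ge2$ and suppose $\int^\infty\kappa^{1-k}\,dt<\infty$. There is a complete $n$-manifold with $|\nabla^j\mathrm{Riem}|\le C_j\,\kappa(r)^{2+j}$ for all $j\ge0$ on which (1.1) fails for every $p\in[1,\infty)$.*

For example, the bound $|\mathrm{Sec}|\lesssim r^2(\ln r)^{2+\epsilon}$ at infinity does not give density in $W^{2,p}$ for any $p$. We know of no earlier counterexample with $p<2$.

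The examples in [V, HMRV] use functions that are constant on ends of finite volume, and such ends do not exist when $\mathrm{Ric}\ge0$. Our main result shows that in dimension at least three the volume plays no role.

**Theorem 1.5.** *Let $(M,g_0)$ be complete and non-compact, with $n\ge3$, and let $\varepsilon:M\to(0,\frac12]$ be continuous. There is a smooth complete metric $g$ such that*
$$|g-g_0|_{g_0}\le\varepsilon,\qquad \mathrm{Sec}_g(\pi)\ge\mathrm{Sec}_{g_0}(\pi)-\varepsilon\quad\text{for every tangent plane }\pi,$$
*and $W_0^{k,p}(M,g)\ne W^{k,p}(M,g)$ for every $(k,p)\in\mathcal E$.*

*Moreover, for each fixed $k\ge4$ there is a metric $g$ with $|\nabla_0^j(g-g_0)|_{g_0}\le\varepsilon$ for $0\le j\le k-2$, for which (1.1) fails for every $p\in[1,\infty)$.*

Applied to Euclidean space, the last assertion shows that $k-3$ cannot be replaced by $k-4$ in Theorem 1.3(2).

**Corollary 1.6.** *For every $n\ge3$ there is a complete metric on $\mathbb R^n$, with $\mathrm{Sec}>0$ and Euclidean volume growth, for which (1.1) fails for all $(k,p)\in\mathcal E$. There is also a complete surface with $\mathrm{Sec}\ge-1$ on which (1.1) fails for all $(k,p)\in\mathcal E$.*

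*Consequently, each of the conditions*
$$\mathrm{Sec}>0,\ \ \mathrm{Ric}\ge0\quad(n\ge3),\qquad\qquad \mathrm{Sec}\ge-1,\ \ \mathrm{Ric}\ge-1\quad(n\ge2)$$
*implies (1.1) if and only if $k\le1$, or $k=2$ and $p\le2$.*

The restriction $n\ge3$ is necessary.

**Theorem 1.7.** *Let $M$ be a complete surface with $\mathrm{Sec}\ge-1$ and $\inf_x\operatorname{vol}B_1(x)>0$. Then $W_0^{2,p}(M)=W^{2,p}(M)$ for all $p\in[1,\infty)$. In particular, this holds on every complete surface with $\mathrm{Sec}\ge0$.*

Here is the idea behind Theorem 1.5. A sharp cone point forces the gradient of a regular function to vanish. This was shown by De Philippis and Núñez-Zimbrón [DN] and exploited in [MV, HMRV]. We use smoothed conical *edges* of codimension two, which only force the gradient to be tangent to the edge.

We choose a small function $f$ with a regular zero set reaching infinity, and insert many edges tangent to $\nabla f$. They hardly affect $f$. But they force every function of bounded norm to be almost constant in a direction that runs to infinity along the level sets of $f$. The "derivative of $u$ with respect to $f$" on $\{f=0\}$ then has a limit at infinity. This limit is a bounded functional which equals $1$ on $f$ and vanishes on $C_c^\infty$.

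Two questions are not settled here.

- Does (1.1) hold for $k\ge3$ on complete surfaces with $\mathrm{Sec}\ge0$?
- Does $|\mathrm{Ric}|\le1$ alone imply (1.1) for $k=2$ and $p>2$? This is also asked in [HMRV].

## 2. Density

In this section $M$ is complete and non-compact, and $u\in C^\infty(M)\cap W^{k,p}(M)$ is the function to be approximated.

### 2.1. Cut-off functions

We use the cut-off functions of Cheeger and Colding [CC, Theorem 6.33], whose construction is local. If $\mathrm{Ric}\ge-C_0\ell^{-2}$ on $B_{10\ell}(x)$, there is $\phi\in C_c^\infty(B_{2\ell}(x))$ with
$$0\le\phi\le1,\qquad\phi=1\text{ on }B_\ell(x),\qquad \ell|\nabla\phi|+\ell^2|\Delta\phi|\le C(n,C_0).\tag{2.1}$$

Assume the hypotheses of Theorem 1.3. Put $t_0=1$, $\ell_i=1/\kappa(t_i+20)$ and $t_{i+1}=t_i+10\ell_i$. Then $\ell_i\le1$ is nonincreasing, $t_i\to\infty$, and
$$\sum_i\ell_i^k\ge\frac1{10}\int_1^\infty\kappa(t+20)^{1-k}\,dt=\infty .$$

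Fix a smooth $\Theta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. Take a maximal $\ell_i$-separated subset of $\overline B_{t_i}(o)$, and let $\phi_m$ be the functions (2.1) of scale $\ell_i$ centred at its points. Their supports have bounded overlap by the Bishop–Gromov inequality. Hence $\chi_i=\Theta(\sum_m\phi_m)$ satisfies
$$\chi_i=1\text{ on }B_{t_i}(o),\qquad\chi_i=0\text{ outside }B_{t_i+2\ell_i}(o),\qquad\ell_i|\nabla\chi_i|+\ell_i^2|\Delta\chi_i|\le C.$$
Given $a\in\mathbb N$, choose $b$ with $\Sigma=\sum_{i=a}^b\ell_i^k\ge a$, and set
$$\chi^{(a)}=\Sigma^{-1}\sum_{i=a}^b\ell_i^k\chi_i.\tag{2.2}$$
This function has compact support, takes values in $[0,1]$, and equals $1$ on $B_{t_a}(o)$. The gradients of its summands have disjoint supports.

### 2.2. Density for order 2

*Proof of Theorem 1.3(1).* We follow [HMRV], using $\chi=\chi^{(a)}$. By construction,
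$$\kappa(r)|\nabla\chi|+|\Delta\chi|\le C/a.$$
It therefore suffices to show that $\|u\nabla^2\chi\|_{L^p}\to0$ as $a\to\infty$.

Let $w=|u|^p\in W^{1,1}(M)$ and $h=p|u|^{p-1}|\Delta u|\in L^1(M)$. By convexity of $|\cdot|^p$, the distribution $\Delta w+h$ is a nonnegative measure. Testing it against $\chi^{(a)}$ and letting $a\to\infty$ shows that it is finite. So $\Delta w$ is a finite measure. Bochner's formula gives
$$\int w|\nabla^2\chi|^2=\frac12\int|\nabla\chi|^2\,d(\Delta w)+\int w(\Delta\chi)^2+\int\Delta\chi\,\langle\nabla w,\nabla\chi\rangle-\int w\,\mathrm{Ric}(\nabla\chi,\nabla\chi).$$
The right side is at most $C(u)a^{-2}$. We conclude by Hölder's inequality:
$$\int|u|^p|\nabla^2\chi|^p\le\Big(\int w|\nabla^2\chi|^2\Big)^{p/2}\Big(\int w\Big)^{1-p/2}.\qquad\square$$

### 2.3. Density for higher orders

*Proof of Theorem 1.3(2).* We first smooth $\chi_i$. The resolvent $P=(1-\theta\ell_i^2\Delta)^{-1}$ is a contraction for the supremum norm, and $\theta\ell_i^2\Delta P=P-1$. For a small $\theta>0$ independent of $i$, the smooth function $w=P^k\chi_i$ therefore satisfies
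$$|w-\chi_i|\le k\theta\ell_i^2\|\Delta\chi_i\|_\infty\le\tfrac14,\qquad|\Delta^mw|\le C\ell_i^{-2m}\quad(0\le m\le k).$$
Put $\hat\chi_i=\Theta(w)$. It equals $1$ where $\chi_i=1$ and $0$ where $\chi_i=0$.

We claim that there is $c\in(0,\frac12)$ such that, for all $i$, all $x\in\overline B_{t_i+2\ell_i}(o)$ and all $q\in(n,\infty)$,
$$|\nabla^j\hat\chi_i|(x)\le C\ell_i^{-j}\quad(j\le k-1),\qquad\operatorname{av}_{B_{c\ell_i}(x)}|\nabla^k\hat\chi_i|^q\le C_q\,\ell_i^{-kq}.\tag{2.3}$$

Rescale so that $\ell_i=1$, and pull everything back by $\exp_x$ to a small ball of definite radius in $T_xM$. The pulled-back metric has injectivity radius bounded below near the origin [CGT]. Together with the bounds on $\nabla^j\mathrm{Ric}$ for $j\le k-3$, this gives harmonic coordinates of definite size in which the metric is uniformly controlled in $C^{k-2,\alpha}$ [HH].

In these coordinates,
$$g^{ab}\partial_a\partial_bg_{lm}=-2\mathrm{Ric}_{lm}+Q_{lm}(g,\partial g),\qquad\Delta=g^{ab}\partial_a\partial_b.$$
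Interior $L^q$ estimates bound $g$ in $W^{k-1,q}$. Applied successively to $\Delta^{k-1}w,\dots,\Delta w,w$, they bound $w$ in $W^{k,q}\subset C^{k-1}$. This proves the first part of (2.3). It also bounds $\nabla^k\hat\chi_i$ in $L^q(\tilde B_{3c})$ for small $c$, where $\tilde B_s$ is the ball of radius $s$ in $T_xM$.

To return to $M$, let $N(y,s)$ be the number of preimages of $y$ in $\tilde B_s$. For $y\in B_c(x)$, lifting a minimizing geodesic between $x$ and $y$ gives
$$N(y,c)\le N(x,2c)\le N(y,3c).$$
Integrating the first inequality over $B_c(x)$ gives $N(x,2c)\operatorname{vol}B_c(x)\ge\operatorname{vol}\tilde B_c\ge C^{-1}$. The second then gives $\operatorname{av}_{B_c(x)}F\le C\int_{\tilde B_{3c}}F\circ\exp_x$ for every $F\ge0$. This proves (2.3).

On $B=B_{c\ell_i}(x)$, the Ricci lower bound gives the Sobolev inequality [SC]
$$\big(\operatorname{av}_B|F|^{\frac n{n-1}}\big)^{\frac{n-1}n}\le C\operatorname{av}_{2B}\big(|F|+\ell_i|\nabla F|\big).$$
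Apply it to $F=|u|^p$, use Hölder's inequality and (2.3) with $q\ge np$, and sum over a cover of $\operatorname{supp}\nabla\hat\chi_i$ with bounded overlap. We obtain
$$\int|u|^p|\nabla^k\hat\chi_i|^p\le C\ell_i^{-kp}\int_{\{t_i-\ell_i<r<t_i+3\ell_i\}}\big(|u|^p+|\nabla u|^p\big).$$
These annuli are pairwise disjoint. Define $\chi^{(a)}$ by (2.2), with $\hat\chi_i$ in place of $\chi_i$. Then $|\nabla^j\chi^{(a)}|\le C/a$ for $1\le j\le k-1$, and $\|u\nabla^k\chi^{(a)}\|_{L^p}\le Ca^{-1}\|u\|_{W^{1,p}}$. Hence $\chi^{(a)}u\to u$ in $W^{k,p}$. $\square$

### 2.4. Density on surfaces

We now prove Theorem 1.7. Its last assertion follows from the first, because unit balls in a complete nonnegatively curved surface have area bounded below [CK, Theorem A]. By Theorem 1.3(1) we may assume $p>2$. We may also assume that $M$ is oriented: otherwise, approximate on the double cover and average.

For radii in any bounded range, $\operatorname{vol}B_s(x)$ is comparable to $s^2$. Volume doubling and the Poincaré inequality give Morrey's inequality [SC; HK, Theorem 5.1]: for $q>2$ and locally Lipschitz $F$,
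$$\operatorname{osc}_{B_s(x)}F\le Cs\big(\operatorname{av}_{B_{5s}(x)}|\nabla F|^q\big)^{1/q}.\tag{2.4}$$

Call $B_s(x)$ *combed* if it carries a smooth unit vector field $e$ with $s^{p-2}\int_{B_s(x)}|\nabla e|^p\le1$. Define
$$\varrho(x)=\sup\{s\le1:\ B_s(x)\text{ is combed}\}>0.$$
A ball of smaller radius contained in a combed ball is combed, so $\varrho$ is $1$-Lipschitz. The next two lemmas give good cut-offs below the scale $\varrho$ and a Hardy inequality at that scale.

**Lemma 2.1.** *If $s=\varrho(x)/100$, the function $\phi$ in (2.1) with $\ell=s$ satisfies $\int|\nabla^2\phi|^p\le Cs^{2-2p}$.*

*Proof.* Let $e$ comb $B_{2s}(x)$, and let $J$ be the rotation by $\pi/2$. Put $a=d\phi(e)$, $b=d\phi(Je)$ and $F=\nabla a-J\nabla b$. The Hessian terms in $F$ add up to $(\Delta\phi)e$. Hence
$$|F|\le|\Delta\phi|+2|\nabla e||\nabla\phi|,\qquad\|F\|_{L^p}^p\le Cs^{2-2p}.$$
Since $\operatorname{div}(J\nabla b)=0$, we have $\Delta a=\operatorname{div}F$.

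By Bakry's theorem [Bak], $\mathcal R=\nabla(1-\Delta)^{-1/2}$ is bounded on $L^q$ for $1<q<\infty$ when $\mathrm{Ric}\ge-1$. From $\nabla a=\mathcal R(1-\Delta)^{-1/2}a+\mathcal R\mathcal R^*F$ we get
$$\|\nabla a\|_{L^p}\le C(\|a\|_{L^p}+\|F\|_{L^p}).$$
Finally, $|\nabla b|\le|\nabla a|+|F|$ and $|\nabla^2\phi|\le|\nabla a|+|\nabla b|+2|\nabla e||\nabla\phi|$. $\square$

**Lemma 2.2.** *Every smooth vector field $V$ satisfies $\|V/\varrho\|_{L^p}\le C(\|V\|_{L^p}+\|\nabla V\|_{L^p})$.*

*Proof.* Only the set $\{\varrho<\frac12\}$ matters. For $z$ in this set, put $s=2\varrho(z)$ and $\mu^p=s^{p-2}\int_{B_{5s}(z)}|\nabla V|^p$. By (2.4), $\operatorname{osc}_{B_s(z)}|V|\le C_1\mu$. If $|V(z)|>(C_1+1)\mu$, then $V/|V|$ would comb $B_s(z)$, which is impossible. Therefore
$$|V(z)|^p\le C\varrho(z)^{p-2}\int_{B_{10\varrho(z)}(z)}|\nabla V|^p.\tag{2.5}$$

Let $\varrho(x)<\frac12$. Starting from $z_0=x$, choose $z_{m+1}\in B_{10\varrho(z_m)}(z_m)$ with $\varrho(z_{m+1})<\varrho(z_m)/2$ for as long as possible. The points stay in $B_{20\varrho(x)}(x)$, so the process stops at some point $z$. Then $\varrho\ge\varrho(z)/2$ on $B_{10\varrho(z)}(z)$.

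Fix $q\in(2,p)$, and let $\mathcal M$ be the centred maximal operator over radii at most $50$. By (2.4) and (2.5),
$$\frac{|V(x)|^p}{\varrho(x)^p}\le C\big(\mathcal M|\nabla V|^q\big)^{p/q}(x)+\frac C{\varrho(x)^p}\int_{B_{30\varrho(x)}(x)}\varrho(y)^{p-2}|\nabla V|^p(y)\,dy.$$
Integrate in $x$. The first term is handled by the maximal theorem. In the second, $d(x,y)<30\varrho(x)$ implies $d(x,y)\le15$ and $61\varrho(x)\ge\varrho(y)+d(x,y)$. Since $p>2$,
$$\int_{B_{15}(y)}\big(\varrho(y)+d(x,y)\big)^{-p}dx\le C\varrho(y)^{2-p}.$$
Fubini's theorem completes the proof. $\square$

*Proof of Theorem 1.7.* Choose a maximal family of disjoint balls $B_{s_i/3}(x_i)$, where $s_i=\varrho(x_i)/100$. The balls $B_i=B_{s_i}(x_i)$ form a locally finite cover. On $50B_i$ we have $50s_i\le\varrho\le150s_i$. Hence the balls $50B_i$ have bounded overlap, and any two that meet have radii within a factor $3$.

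Normalizing the functions of Lemma 2.1 gives a partition of unity $\phi_i\in C_c^\infty(2B_i)$ with
$$|\nabla\phi_i|\le C/s_i,\qquad\int|\nabla^2\phi_i|^p\le Cs_i^{2-2p}.$$
Put $u_i=u(x_i)$ and
$$E_i=\int_{50B_i}\big(|u|^p+|\nabla u/\varrho|^p+|\nabla^2u|^p\big).$$
Lemma 2.2 gives $\sum E_i<\infty$, and (2.4) gives
$$s_i^2|u_i|^p+s_i^{2-2p}\big(\operatorname{osc}_{10B_i}u\big)^p\le CE_i.\tag{2.6}$$
It follows that $\|\phi_i(u-u_i)\|^p_{W^{2,p}}\le CE_i$. By bounded overlap, $\sum\phi_i(u-u_i)$ converges in $W^{2,p}$, so its sum lies in $W_0^{2,p}$.

For $\delta>0$, let $c_i=\max\{-\delta,\min\{\delta,u_i\}\}$ and $v_\delta=\sum c_i\phi_i$. Inequality (2.4) on unit balls and the area bound show that $u\to0$ at infinity. So $u_i=c_i$ for all but finitely many $i$, and
$$u-v_\delta=\sum\phi_i(u-u_i)+\sum(u_i-c_i)\phi_i\in W_0^{2,p}.$$
On $B_i$ we have $v_\delta=c_i+\sum_l(c_l-c_i)\phi_l$, and only indices with $x_l\in10B_i$ contribute. Thus
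$$\|v_\delta\|_{W^{2,p}}^p\le C\sum_i\Big(s_i^2|c_i|^p+s_i^{2-2p}\max_{x_l\in10B_i}|c_l-c_i|^p\Big).$$
Each term tends to $0$ with $\delta$, and is at most $CE_i$ by (2.6). By dominated convergence $v_\delta\to0$, and hence $u\in W_0^{2,p}$. $\square$

## 3. Non-density

### 3.1. The local construction

Call a triple $(k,p_0,p_1)$, with $1\le p_0\le p_1<\infty$, *admissible* in the following four cases:

- **(a)** $k=2$ and $p_0>2$;
- **(b)** $k=3$ and $p_1<2$;
- **(c)** $k=3$ and $2<p_1<2p_0$;
- **(d)** $k\ge4$.

The sets $\{k\}\times[p_0,p_1]$ given by admissible triples with rational entries cover $\mathcal E$.

For $n\ge2$ consider the boxes
$$Q=(0,1)^2\times(-1,1)^{n-2},\qquad Q'=(0,1)^2\times(-\tfrac12,\tfrac12)^{n-2},$$
with coordinates $(x,y)$, where $x=(x^1,x^2)$. An index $0$ refers to the metric $g_0$, and $D$ denotes coordinate derivatives.

**Proposition 3.1.** *Let a metric $g_0$ and a function $f$ be smooth near $\overline Q$. Suppose that $Z=\nabla_0f$ satisfies $Zx^1=Zx^2=0$. For every admissible triple and every $\eta>0$ there is a smooth metric $g$, equal to $g_0$ outside a compact subset of $Q$, with the following properties.*

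- **(P1)** *$|g-g_0|_0\le\eta$ and $\mathrm{Sec}_g\ge\mathrm{Sec}_{g_0}-\eta$. In case (d), also $|\nabla_0^j(g-g_0)|_0\le\eta$ for $j\le k-2$.*
- **(P2)** *$\|\nabla^jf-\nabla_0^jf\|_{L^{p_1}(Q)}\le\eta$ for $j\le k$, as covariant tensors.*
- **(P3)** *$\int_{Q'}|\langle du,dx^1\rangle_0|\le\eta\,\|u\|_{W^{k,p_0}(Q,g)}$ for all $u\in C^\infty(\overline Q)$.*

We need two elementary inequalities.

**Lemma 3.2.** *Let $S\subset\mathbb R^2$ be the square of side $\rho$ centred at $0$, and let $F\ge0$ be Lipschitz. For $0<r\le\rho/2$,*
$$\big|\operatorname{av}_{\{|x|=r\}}F-\operatorname{av}_SF\big|\le C\int_S\frac{|DF|}{|x|},\qquad\int_S\frac F{|x|}\le C\int_S\Big(|DF|+\frac F\rho\Big).$$

*Proof.* Radial integration shows that any two circular means differ by at most $\frac1{2\pi}\int_S|DF|/|x|$. By the Poincaré inequality, the means over $S$ and over its inscribed disc differ by at most $C\rho^{-1}\int_S|DF|$. This gives the first estimate. The second follows from $\operatorname{div}(x/|x|)=1/|x|$ and the trace inequality on $S$. $\square$

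*Proof of Proposition 3.1.* Divide $(0,1)^2$ into squares $S_a$ of side $\rho$, with centres $x_a$, where $1/\rho\in\mathbb N$. We shall let $\rho\to0$, and constants will not depend on $\rho$ or $u$. In this proof $r=|x-x_a|$ on $S_a$, and $\|u\|=\|u\|_{W^{k,p_0}(Q,g)}$. Fix $\chi\in C_c^\infty((-1,1)^{n-2})$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^{n-2}$. If $n=2$, take $\chi=1$.

**Step 1: a reduction of (P3).** In all four cases our metrics will satisfy
$$g\to g_0\text{ uniformly},\qquad|\nabla\,\partial/\partial y^\alpha|\le C.\tag{3.1}$$
Let $L$ be the rank two bundle $g$-orthogonal to the fields $\partial/\partial y^\alpha$, and let $\Pi$ be the orthogonal projection onto $L$. By (3.1), $|\nabla\Pi|\le C$. Put
$$\xi=\Pi\nabla u,\qquad G=|\nabla u|+|\nabla^2u|,\qquad\omega=dx^1\wedge dx^2.$$
The bundle $L$ is spanned by $\nabla x^1$ and $\nabla x^2$, so
$$|\nabla\xi|\le CG,\qquad|\langle du,dx^1\rangle_0|\le C|\xi|+o(1)|\nabla u|,\qquad|\omega(\nabla u,\cdot)|\ge C^{-1}|\xi|.$$

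For fixed $y$ define
$$I_a(y)=\int_{S_a}\frac Gr\,dx,\qquad m_a(y)=\inf_{0<s\le\rho/2}\operatorname{av}_{\{r=s\}}|\xi|.$$
For such a family write $[I]=\rho^2\int\sum_aI_a(y)\,dy$, the integral being over $(-\frac12,\frac12)^{n-2}$. We have
$$[I]\le C\rho\|u\|.\tag{3.2}$$
For $k=2$, this follows from $I_a\le C\rho^{1-2/p_0}\|G\|_{L^{p_0}(S_a)}$ and Hölder's inequality over the $\rho^{-2}$ squares. For $k\ge3$, it follows from the second estimate of Lemma 3.2 and $|DG|\le C(|\nabla^2u|+|\nabla^3u|)$.

The first estimate of Lemma 3.2 gives $\operatorname{av}_{S_a}|\xi|\le m_a+CI_a$. Thus (P3) holds for small $\rho$ as soon as
$$[m]\le o(1)\|u\|.\tag{3.3}$$

**Step 2: the edge metrics, used in (a), (b) and (c).** Fix $\tau=\sqrt{\eta/2}$. Fix also a smooth $\beta:\mathbb R^2\to[0,1]$, compactly supported in $\{|x|<\frac12\}$ and equal to $1$ on $\{|x|\le\frac14\}$. We shall choose parameters $0<\delta\le\epsilon=o(\rho)$. On $S_a$ put
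$$\hat r=\sqrt{r^2+\delta^2},\qquad\psi(x)=\epsilon\,\hat r\,\beta\Big(\frac{x-x_a}\rho\Big),\qquad v=\chi(y)\psi(x),$$
and define
$$g=e^{-2\tau v}g_0+dv\otimes dv.$$
Since $\hat r$ is convex and $\hat r\le C\rho$,
$$|D^jv|\le C\epsilon\,\hat r^{1-j}\quad(0\le j\le3),\qquad D^2v\ge-C\epsilon/\rho,\qquad|D\,\partial_{y^\alpha}v|\le C\epsilon.\tag{3.4}$$

The metric $g$ is induced on the graph $h=v$ in the warped product $(Q\times\mathbb R,\ e^{-2\tau h}g_0+dh^2)$. With $\mu=(1+e^{2\tau v}|dv|_0^2)^{-1/2}$, the second fundamental form of this graph is
$$A=\mu\big(\nabla_0^2v+\tau e^{-2\tau v}g_0+2\tau\,dv\otimes dv\big).$$
By (3.4), $A\ge0$ for small $\rho$. The tangent planes of the graph are $O(\epsilon)$-close to horizontal planes at $h=0$, whose ambient curvature is $\mathrm{Sec}_{g_0}-\tau^2$. The Gauss equation gives $\mathrm{Sec}_g\ge\mathrm{Sec}_{g_0}-\tau^2-C\epsilon$. This proves (P1).

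The difference of the two connections is
$$T=\nabla-\nabla_0=\mu^2e^{2\tau v}\,D^2v\otimes\nabla_0v+B,$$
where $B$ is a smooth function of the point, of $v$ and of $Dv$, which vanishes when $Dv=0$. Together with (3.4), this proves (3.1) and $|T|\le C\epsilon/\hat r$. Moreover,
$$E:=\nabla^2f-\nabla_0^2f=-\mu^2e^{2\tau v}(Zv)D^2v-df(B).$$
The hypothesis on $Z$ gives $Zv=\psi\,Z\chi$. Hence $|Zv|\le C\epsilon\hat r$ and $|D(Zv)|\le C\epsilon$. Consequently $|E|\le C\epsilon$ and $|DE|\le C\epsilon/\hat r$. Since $\nabla^3f-\nabla_0^3f$ is the sum of $\nabla_0E$ and contractions of $T\otimes\nabla^2f$, we obtain
$$|\nabla^2f-\nabla_0^2f|\le C\epsilon,\qquad|\nabla^3f-\nabla_0^3f|\le C\epsilon/\hat r.\tag{3.5}$$

Finally, on $Q'\cap\{r<\rho/4\}$ we have $A=\mu D^2\psi+O(1)$ and $\det D_x^2\psi=\epsilon^2\delta^2/\hat r^4$. There the Gauss equation reads
$$\mathrm{Riem}=\mu^2\,\frac{\epsilon^2\delta^2}{\hat r^4}\,\omega\otimes\omega+O\Big(1+\frac\epsilon{\hat r}\Big).\tag{3.6}$$

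**Step 3: cases (a) and (b).** Take $\epsilon=\rho^2$ and $\delta=\epsilon^2\exp(-\epsilon^{-2})$. Property (P2) follows from (3.5), because $\|\epsilon/\hat r\|_{L^{p_1}(Q)}\le C\epsilon/\rho$ when $p_1<2$.

For (3.3) we use holonomy, as in the magnetic Hardy inequality of Laptev and Weidl [LW]. Fix $y\in(-\frac12,\frac12)^{n-2}$, and restrict $L$, with the connection $\Pi\nabla$, to $S_a\times\{y\}$. The curvature of this connection differs from the restriction of the Riemann tensor by $O(|\nabla\Pi|^2)=O(1)$. On an oriented orthonormal frame of $L$, the value of $\omega$ lies between two positive constants. For $\delta\le s\le\epsilon^2$,
$$\int_{\{r<s\}}\frac{\epsilon^2\delta^2}{\hat r^4}\,dx=\frac{\pi\epsilon^2s^2}{s^2+\delta^2}\in\Big[\frac{\pi\epsilon^2}2,\pi\epsilon^2\Big],\qquad\int_{\{r<s\}}\Big(1+\frac\epsilon{\hat r}\Big)dx\le C\epsilon^3.$$
By (3.6) and Stokes' theorem, the holonomy around $\{r=s\}$ is a rotation through an angle comparable to $\epsilon^2$.

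Parallel transport around this circle therefore shows that $\epsilon^2|\xi|\le C\int_{\{r=s\}}G$ at each of its points. In particular, $\epsilon^2m_a\le C\int_{\{r=s\}}G$. Integrate against $ds/s$ over $[\delta,\epsilon^2]$. Since $\ln(\epsilon^2/\delta)=\epsilon^{-2}$, we get $m_a\le CI_a$. Now (3.2) gives (3.3).

**Step 4: case (c).** Choose $\nu\in(p_1/2,p_0)$, so that $\nu>1$. Take $\epsilon=\rho^\nu$ and $\delta=\rho^{\nu+1}$. Then
$$\int_Q(\epsilon/\hat r)^{p_1}\le C\rho^{-2}\epsilon^{p_1}\delta^{2-p_1}=C\rho^{2\nu-p_1}\to0,$$
and (3.5) gives (P2).

The Ricci identity gives $|\mathrm{Riem}(\cdot,\cdot,\nabla u,\cdot)|\le2|\nabla^3u|$. On $Q'\cap\{r<\delta\}$, the coefficient of $\omega\otimes\omega$ in (3.6) is comparable to $\rho^{-2}$ and the error is $O(\rho^{-1})$. Hence on this set
$$|\xi|\le C\rho^2|\nabla^3u|+C\rho|\nabla u|.$$
Average over $\{r<\delta\}$ and apply Lemma 3.2 to $|\nabla u|$:
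$$m_a\le C\rho^2\operatorname{av}_{\{r<\delta\}}|\nabla^3u|+C\rho\big(\operatorname{av}_{S_a}|\nabla u|+I_a\big).$$
The discs $\{r<\delta\}$ have total area $\pi\rho^{2\nu}$. Hölder's inequality and (3.2) give
$$[m]\le C\big(\rho^{2-2\nu/p_0}+\rho\big)\|u\|,$$
which is (3.3).

**Step 5: case (d).** Fix $\Psi\in C_c^\infty(\{|x|<\frac12\})$ equal to $(x^2)^{k-1}/(k-1)!$ on $\{|x|\le\frac14\}$. Set
$$g=g_0+\phi\,dx^1\otimes dx^1,\qquad\phi=\rho^{k-3/2}\,\chi(y)\,\Psi\Big(\frac{x-x_a}\rho\Big)\quad\text{on }S_a.$$
Then $g\to g_0$ in $C^{k-2}$. Since $k\ge4$, this gives (P1) and (3.1). It also bounds $\nabla^j\mathrm{Riem}$ for $j\le k-4$.

Because $Zx^1=0$, the field $Z$ is also the $g$-gradient of $f$. Therefore
$$\nabla^2f=\tfrac12\mathcal L_Zg=\nabla_0^2f+\tfrac12(Z\phi)\,dx^1\otimes dx^1.$$
The field $Z$ differentiates only the factor $\chi$, so $Z\phi\to0$ in $C^{k-2}$. The Christoffel symbols converge in $C^{k-3}$. Hence $\nabla^jf\to\nabla_0^jf$ uniformly for $j\le k$, which proves (P2).

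On $Q'\cap\{r<\rho/4\}$, the only nonzero derivative of $\phi$ of order $k-1$ is $\partial_{x^2}^{k-1}\phi=\rho^{-1/2}$. Thus
$$\nabla^{k-3}\mathrm{Riem}=-\tfrac12\rho^{-1/2}(dx^2)^{\otimes(k-3)}\otimes\omega\otimes\omega+O(1)$$
there. Differentiating the Ricci identity $k-3$ times gives $\rho^{-1/2}|\xi|\le C\sum_{j=1}^k|\nabla^ju|$ on the same set. Averaging over $\{r<\rho/4\}$ yields $[m]\le C\rho^{1/2}\|u\|$. This is (3.3), and the proposition is proved. $\square$

### 3.2. Proof of Theorem 1.5

A thin tubular neighbourhood of a ray is diffeomorphic to $(0,\infty)\times\mathbb R^{n-1}$. Inside it, the tubes $[m,\infty)\times\mathbb B_m$, where the $\mathbb B_m$ are disjoint closed balls, form a locally finite family of disjoint closed subsets of $M$. Assign to each tube an admissible triple with rational entries, using every such triple. For the last assertion of the theorem, use only the triples $(k,1,p_1)$.

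We modify the metric in each tube separately. Fix one tube, with triple $(k,p_0,p_1)$, and identify it with $\{(t,z):t\ge0,\ |z|\le2\}$. It suffices to produce a smooth function $f$ supported in this tube that lies in $W^{k,p}\setminus W_0^{k,p}$ for all $p\in[p_0,p_1]$.

**The function.** Take $b\in C_c^\infty((0,2))$ with $b(1)=0$ and $b'(1)=1$, and put $f=a(t)\,b(|z|)$. Here $a$ is smooth, vanishes near $0$, and is positive on $[1,\infty)$. Taking for $a$ a locally finite sum of bump functions with small enough coefficients, we ensure that $f\in W^{k,p}(M,g_0)$ for all $p\in[p_0,p_1]$.

**Two coordinate systems.** On the hypersurface $S=\{t>1,\ |z|=1\}$ we have $f=0$ and $Z=\nabla_0f\ne0$. Near $S$, write $s=f$, and redefine $t$ by extending $t|_S$ constantly along the flow of $Z$. The field $X=\nabla_0t/|\nabla_0t|_0^2$ then satisfies
$$Xt=1,\qquad Xs=0.$$
So $X$ is tangent to $S$. Its flow on $S$ exists for all positive times, because the level sets of $t$ in $S$ are compact.

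Transport along $X$ a chart of the sphere $S\cap\{t=2\}$ with image $\mathbb R^{n-2}$. This gives coordinates $(t,w)$ on an open subset $S'$ of $S$. We extend $w$ to a neighbourhood of $S'$ in two ways:

- $\hat w$ is constant along $Z$;
- $w$ is constant along $X$ and equals $\hat w$ on $\{t=2\}$.

Both $(t,\hat w,s)$ and $(t,w,s)$ are coordinates near $S'$, and they agree on $S'$. In the second system $\partial_t=X$.

For $j\ge2$ and small $b_j>0$, the boxes
$$Q_j=\{j<t<j+1,\ \ \hat w\in(0,1)\times(-1,1)^{n-3},\ \ |s|<b_j\}$$
are disjoint and form a locally finite family in the tube. They satisfy the hypothesis of Proposition 3.1, with $x=(t-j,\hat w^1)$ and $y=(\hat w^2,\dots,\hat w^{n-2},s/b_j)$. Let $Q'_j$ be the corresponding smaller boxes.

Fix nonnegative functions $\alpha\in C_c^\infty((0,1))$ and $\zeta\in C_c^\infty((0,1)\times(-\frac12,\frac12)^{n-3})$, both of integral one. Choose $b_j'\in(0,1)$ so small that
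$$\{j\le t\le j+1,\ \ w\in\operatorname{supp}\zeta,\ \ |s|\le b_j'\}\subset\overline{Q_j'}.$$

**The metric.** Apply Proposition 3.1 in each $Q_j$, with $\eta_j\le\min_{\overline{Q_j}}\varepsilon$ to be fixed below. By (P1), the resulting metric $g$ satisfies the required inequalities, and in particular it is complete. By (P2), if the $\eta_j$ are small enough, then $f\in W^{k,p}(M,g)$ for all $p\in[p_0,p_1]$.

Fix such a $p$ and a smooth $u\in W^{k,p}(M,g)$, and write $\|u\|$ for its norm. From now on, $C_j$ denotes constants independent of $u$, of $p$, and of all the $\eta_i$. With $q=n/(n-1)$,
$$\|u\|_{W^{k,p_0}(Q_j,g)}+\|u\|_{W^{2,q}(Q_j,g)}\le C_j\|u\|.\tag{3.7}$$
For $k=2$ this is Hölder's inequality. For $k\ge3$, apply also the Euclidean embedding $W^{1,1}\subset L^q$ to the functions $|\nabla^iu|$, $i\le2$.

**The functionals.** In the coordinates $(t,w,s)$, put $\Phi_j=\alpha(t-j)\zeta(w)$. For $0<\sigma\le b_j'$ define
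$$F_j(s)=\iint u\,\Phi_j\,dt\,dw,\qquad\Lambda_j^\sigma(u)=\int F_j'(s)\,\sigma^{-1}\alpha(s/\sigma)\,ds.$$
Then $\Lambda_j^\sigma(f)=1$ and $|\Lambda_j^\sigma(u)|\le C_j\sigma^{-1}\|u\|$.

**Claim 1.** *If $\sigma'\le\sigma\le b_j'$, then $|\Lambda_j^\sigma(u)-\Lambda_j^{\sigma'}(u)|\le C_j(\sigma^{1/n}+\eta_j/\sigma')\|u\|$.*

Write $\partial_s=|Z|_0^{-2}Z+Y$. Since $Ys=0$, the field $Y$ has only $t$ and $w$ components. Put $\tilde\Phi=\Phi_j|Z|_0^{-2}(\det g_0)^{-1/2}$ and
$$H(s)=-\iint u\,\operatorname{div}_{t,w}(\Phi_jY)\,dt\,dw+\iint\tilde\Phi\,\sqrt{\det g}\;g^{si}\partial_iu\,dt\,dw.$$
With $g_0$ in place of $g$, this expression equals $F_j'(s)$. Hence $\|F_j'-H\|_{L^1(0,b_j')}\le C_j\eta_j\|u\|$.

By the divergence form of the Laplacian, the $s$-derivative of the second integral is
$$\iint\sqrt{\det g}\,\big(\tilde\Phi\,\Delta_gu+\langle d\tilde\Phi,du\rangle_g\big)\,dt\,dw.$$
No derivative of $g$ appears here outside $\Delta_gu$. Thus (3.7) gives $\|H'\|_{L^q(0,b'_j)}\le C_j\|u\|$, and so $\operatorname{osc}_{[0,\sigma]}H\le C_j\sigma^{1/n}\|u\|$. The claim follows.

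**Claim 2.** *If $\sigma\le\min\{b_j',b_{j+1}'\}$, then $|\Lambda_{j+1}^\sigma(u)-\Lambda_j^\sigma(u)|\le C_j\sigma^{-2}(\eta_j+\eta_{j+1})\|u\|$.*

Let $\Omega$ be the primitive of $\alpha(t-j)-\alpha(t-j-1)$ supported in $(j,j+2)$. Then $0\le\Omega\le1$ and
$$F_{j+1}(s)-F_j(s)=\iint(Xu)\,\Omega(t)\zeta(w)\,dt\,dw.$$
Integrating by parts in $s$, we get
$$|\Lambda_{j+1}^\sigma(u)-\Lambda_j^\sigma(u)|\le C_j\sigma^{-2}\int_{Q_j'\cup Q_{j+1}'}|\langle du,dt\rangle_0|.$$
The claim follows from (P3) and (3.7).

**Conclusion.** Let $C_j$ be valid in both claims. First choose a decreasing sequence $\sigma_j\le b_j'$ with $C_j\sigma_j^{1/n}\le2^{-j}$. Then choose the $\eta_j$ so small that, in addition, $C_j\sigma_{j+1}^{-2}(\eta_j+\eta_{j+1})\le2^{-j}$. The two claims give
$$|\Lambda_{j+1}^{\sigma_{j+1}}(u)-\Lambda_j^{\sigma_j}(u)|\le3\cdot2^{-j}\|u\|.$$
Hence $|\Lambda_j^{\sigma_j}(u)|\le C\|u\|$, with $C$ independent of $j$ and $u$.

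If $\varphi\in C_c^\infty(M)$, then $\Lambda_j^{\sigma_j}(f-\varphi)=1$ for large $j$. Therefore $\|f-\varphi\|\ge1/C$, and $f\notin W_0^{k,p}(M,g)$. $\square$

### 3.3. Proof of Corollary 1.6

For $n\ge3$, apply Theorem 1.5 to the graph of $\sqrt{1+|x|^2}$ in $\mathbb R^{n+1}$, with $\varepsilon$ pointwise smaller than its least sectional curvature. The new metric has $\mathrm{Sec}>0$ and is bi-Lipschitz to the Euclidean one.

For $n=2$, start from $g_0=dt^2+e^{-t}d\theta^2$ on $\mathbb R\times\mathbb R/\mathbb Z$, whose curvature is $-\frac14$. Let $f(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. For $j\ge2$, apply Proposition 3.1 twice, with $x^1=t-j$:

- on $(j,j+1)\times(0,\frac12)$, with the triple $(2,2+\frac1j,2+\frac1j)$;
- on $(j,j+1)\times(\frac12,1)$, with the triple $(3,1,1)$.

For small $\eta_j$ the new metric is complete and has $\mathrm{Sec}\ge-1$. The end $\{t>0\}$ has finite area, so $f$ lies in every $W^{k,p}$.

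Let $(k,p)\in\mathcal E$. If the $\eta_j$ decay fast enough, (P3) and Hölder's inequality give, on one of the two strips and for all large $j$,
$$\iint_{\{j<t<j+1\}}|\partial_tu|\,dt\,d\theta\le2^{-j}\|u\|_{W^{k,p}}.$$
Apply this to $u=f-\varphi$ with $\varphi\in C_c^\infty$. Since $u=1$ for large $t$, integration along the strip gives $1\le C\|u\|_{W^{k,p}}$. So $f\notin W_0^{k,p}$.

The last assertion now follows from [Au] and Theorem 1.3(1) with $\kappa=1$. $\square$

### 3.4. Proof of Theorem 1.4

As in [V], we use a function that is constant on an end of finite volume. Set
$$t_0=0,\qquad\ell_0=1/\kappa(0),\qquad t_{i+1}=t_i+\ell_i,\qquad\ell_{i+1}=\max\{\ell_i/2,\ 1/\kappa(t_{i+1})\}.$$
Then $\ell_i/2\le\ell_{i+1}\le\ell_i$ and $\ell_i\ge1/\kappa(t_i)$, so $t_i\to\infty$. Moreover,
$$\ell_{i+1}^k\le2^{-k}\ell_i^k+\int_{t_i}^{t_{i+1}}\kappa^{1-k}\,dt,$$
and hence $\sum\ell_i^k<\infty$.

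Fix a nonzero $\Xi\in C_c^\infty((0,\frac12))$, and a smooth $\Upsilon$ on $[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ near $1$. Put $\sigma_i=\ell_i^{(k-1)/(n-1)}$. Define a smooth function $\sigma$ by $\sigma=\sigma_0$ on $(-\infty,0]$ and
$$\ln\sigma(t_i+\ell_i\theta)=\ln\sigma_i+\Xi(\theta)+\Upsilon(\theta)\ln(\sigma_{i+1}/\sigma_i),\qquad\theta\in[0,1].$$
Let $M=\mathbb R\times\mathbb T^{n-1}$, with $g=dt^2+\sigma^2g_{\rm flat}$ and $o\in\{t=0\}$. This manifold is complete.

After rescaling lengths by $1/\ell_i$, the metric over $[t_i,t_{i+1}]$ is locally isometric to $d\theta^2+(\sigma/\sigma_i)^2g_{\rm flat}$. All derivatives of $\ln(\sigma/\sigma_i)$ in $\theta$ are bounded uniformly in $i$. Hence
$$|\nabla^j\mathrm{Riem}|\le C_j\ell_i^{-2-j}\le C_j\kappa(r)^{2+j}$$
there. The end $\{t>0\}$ has volume at most $C\sum\ell_i^k<\infty$.

Let $u=u(t)$ be smooth, and let $e$ be a unit vector tangent to the torus. Then
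$$\nabla^ku(\partial_t,\dots,\partial_t)=u^{(k)},\qquad\nabla^ku(\partial_t,\dots,\partial_t,e,e)=(u'\sigma'/\sigma)^{(k-2)}.$$
Every smooth $U$ on $[0,1]$ satisfies
$$\int_0^1|U|\le C\int_0^1|U^{(k-1)}|+C\int_0^{1/2}|(\Xi'U)^{(k-2)}|.$$
Indeed, $\Xi'U$ has compact support in $(0,\frac12)$, so the last integral controls $\int|U|$ on an interval where $|\Xi'|$ is bounded below. Taylor's formula then gives the bound on $[0,1]$.

Applying this to $U(\theta)=\ell_iu'(t_i+\ell_i\theta)$, we find
$$\int_{t_i}^{t_{i+1}}|u'|\,dt\le C\ell_i^{k-1}\int_{t_i}^{t_{i+1}}|\nabla^ku|\,dt\le C\int_{\{t_i<t<t_{i+1}\}}|\nabla^ku|\,d\mathrm{vol}.$$
Summing over $i$ and using the finiteness of the volume gives
$$\sup_{t\ge0}|u|\le C\|u\|_{W^{k,1}(\{t>0\})}\le C\|u\|_{W^{k,p}(M)}.$$

Let $f(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $f\in W^{k,p}(M)$. Given $\varphi\in C_c^\infty(M)$, let $\bar\varphi$ be its average under the isometric action of the torus. Since $f-\bar\varphi=1$ for large $t$,
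$$1\le C\|f-\bar\varphi\|_{W^{k,p}}\le C\|f-\varphi\|_{W^{k,p}}.$$
Thus $f\notin W_0^{k,p}(M)$. $\square$
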